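\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\alg}{\mathrm{alg}}
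\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\colim}{colim}

\title{GAGA for Projective Perfectoid Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that vector bundles on a projective perfectoid space, together with their cohomology, come from the projective spectrum of its section ring.
This gives a GAGA principle for perfections of projective varieties, which Das asked for, and an algebraic description of $v$-vector bundles on any proper variety over a perfectoid field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many perfectoid spaces arise as infinite covers of projective varieties.
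The first examples were the perfectoid projective space $\bP^{n,\perf}$ and the perfectoid toric varieties of Scholze \cite{Sch12}.
Others are the perfectoid covers of abelian varieties \cite{BGH22} and, in characteristic $p$, the perfection $Y^{\perf}$ of the analytification of a projective variety $Y$.
Line bundles on several of these spaces are well understood.
Dorfsman-Hopkins \cite{DH21} proved that $\Pic(\bP^{n,\perf})=\bZ[1/p]$ and computed the cohomology of all line bundles, and Heuer \cite{Heu21} described the Picard groups of perfectoid covers with good reduction.

On a projective variety, analytic vector bundles are algebraic by the GAGA theorems of Serre \cite{Ser56} and K\"opf \cite{Kop74}.
Das asked whether a GAGA principle holds for perfections of smooth proper varieties (\cite[Question 7.0.2]{Das16}; see \cite[\S 6.1]{Heu21}).
The obvious candidate for the algebraic side is the scheme-theoretic perfection of $Y$, and it does not work: Heuer showed that $\Pic(Y)[1/p]\to\Pic(Y^{\perf})$ need not be injective \cite[\S 6.1]{Heu21}.
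It fails in rank two even for $Y=\bP^1$ (Example \ref{Nonsplit}).
This leaves open whether some other scheme has the same vector bundles and cohomology as $Y^{\perf}$.
The classical proofs give no access to this question, because they rest on finiteness theorems, and here even $H^0(\bP^{1,\perf},\cO(1))$ is infinite-dimensional.

We show that such a scheme exists for every projective $Y$, and that the same holds in mixed characteristic.
Fix a perfectoid field $K$ with ring of integers $V$.
We call a perfectoid space \emph{projective} if it is the generic fiber of the formal $\Proj$ of a graded perfectoid $V$-algebra $S$, in the sense of Ishizuka--Yoshikawa \cite{IY25}, having elements $x_0,\dots,x_n\in S_1$ such that
\[
 |f|\le \max_i|x_i|^d\qquad\text{for all }f\in S_d
\]
on the affinoid cone attached to $S$. See Definition \ref{DefProjective} for the details.
Such a space carries a line bundle $L$ generated by the $x_i$.

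\begin{theoremA}[{Theorems \ref{Serre} and \ref{GAGA}, Corollary \ref{Functorial}}]\label{MainA}
Let $X$ be a projective perfectoid space over $K$. Put
\[
 X^{\alg}:=\Proj\bigoplus_{m\ge0}H^0(X,L^{m}),
\]
and let $\iota\colon X\to X^{\alg}$ be the canonical morphism of locally ringed spaces.
\begin{enumerate}
\item For every vector bundle $E$ on $X$ and all $m\gg0$, the bundle $E\otimes L^m$ is generated by finitely many global sections and has no higher cohomology.
\item The functor $\iota^*\colon\Vect(X^{\alg})\to\Vect(X)$ is an equivalence of exact tensor categories.
\item For every vector bundle $\cV$ on $X^{\alg}$ and every $q$, the map $H^q(X^{\alg},\cV)\to H^q(X,\iota^*\cV)$ is bijective.
\item The scheme $X^{\alg}$ is functorial in $X$. In particular, it does not depend on $L$.
\end{enumerate}
\end{theoremA}

The theorem applies to $\bP^{n,\perf}$, to projective perfectoid toric varieties, to perfections of projective schemes, and to the covers $\varprojlim_{[p]}A$ of abelian varieties with good reduction (Example \ref{Examples}).
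It also applies to the perfectoid space attached to any scheme that is integral over $\Proj V[x_0^{1/p^\infty},\dots,x_n^{1/p^\infty}]$ (Proposition \ref{IntegralCovers}).
For this last case we use the perfectoidization of Bhatt--Scholze \cite{BS22} and its graded form due to Ishizuka--Yoshikawa \cite{IY26}.
It supplies enough projective perfectoid spaces to cover every proper variety, and so leads to our second result.

\begin{theoremA}[{Theorem \ref{VBundles}}]\label{MainB}
Let $Y$ be a proper $V$-scheme, or more generally a scheme integral over one, and let $Y^\diamond$ be its generic fiber, regarded as a functor on perfectoid spaces over $K$.
There is a $v$-cover of $Y^\diamond$ whose \v{C}ech nerve $X^\bullet$ consists of projective perfectoid spaces, and
\[
 \Vect(Y^\diamond)\simeq\lim_{[k]\in\Delta}\Vect\bigl((X^k)^{\alg}\bigr).
\]
Thus $v$-vector bundles on $Y^\diamond$ are vector bundles on a simplicial scheme.
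\end{theoremA}

Theorem \ref{MainB} needs no smoothness.
It covers perfections of non-projective proper varieties, and limits of towers with finite transition maps, such as compact Shimura varieties at infinite level.
In those cases we do not know whether a single scheme suffices.

The closest earlier results are the GAGA theorem of Kedlaya--Liu for the relative Fargues--Fontaine curve \cite[\S 8.7]{KL15} and that of Heuer--Xu for the product of a curve with an affinoid perfectoid space \cite[\S 8]{HX24}.
Our deduction of (2) from (1) in Theorem \ref{MainA} follows the pattern of Kedlaya--Liu.
The main point is (1), which to our knowledge is new even for $\bP^{1,\perf}$.
Its proof has two steps.
First we show that positive powers of $L$ have almost no higher integral cohomology.
As in Grauert's approach to ampleness \cite{Gra62}, this is read off from the cone, which we cut into a smaller cone and an annulus bundle.
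Then we choose a lattice in $E$. It need not be locally free or finitely generated.
We prove that the higher cohomology of its high twists modulo $\varpi^N$ is killed by a power of the pseudo-uniformizer $\varpi$ that is \emph{independent of $N$}.
This uniformity takes the place of finiteness.

\subsection*{Structure of this paper}
Section \ref{SecPrelim} fixes conventions and states the results that we quote.
Section \ref{SecProj} defines projective perfectoid spaces, gives the examples, and proves the vanishing theorem for powers of $L$.
Section \ref{SecSerre} extends the vanishing to all vector bundles.
Theorems \ref{MainA} and \ref{MainB} are completed in Section \ref{SecGAGA}.
The appendix treats the perfectoid projective line.

\section{Preliminaries}\label{SecPrelim}

\subsection{Notation and terminology}

\subsubsection{The base}
\begin{enumerate}
\item $K$ is a perfectoid field of residue characteristic $p$, with ring of integers $V$. Adic spaces are over $\Spa(K,V)$.
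\item We fix $\varpi\in V\setminus\{0\}$ with $|p|\le|\varpi|<1$, together with compatible $p$-power roots. Thus $\varpi^d$ is defined for $d\in\bZ[1/p]$.
\item A $V$-module is \emph{almost zero} if it is killed by $\varpi^d$ for all $d>0$. Completeness and the completion $\widehat{(-)}$ are always $\varpi$-adic.
\item A \emph{perfectoid $V$-algebra} is a complete flat $V$-algebra $B$ such that the Frobenius map $B/\varpi^{1/p}\to B/\varpi$ is bijective.
\end{enumerate}

\subsubsection{Gradings and bundles}
\begin{enumerate}
\item Given elements $x_0,\dots,x_n$ of a ring and a subset $J\subseteq\{0,\dots,n\}$, we put $x_J:=\prod_{j\in J}x_j$.
\item The \emph{gradedwise completion} of a graded $V$-algebra $\bigoplus_d S_d$ is $\bigoplus_d\widehat{S_d}$.
\item A \emph{vector bundle} is a locally free sheaf of finite rank, and $\Vect$ denotes the category of these. \v{C}ech complexes are alternating.
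\end{enumerate}

\subsection{Perfectoid algebras and vector bundles}

We use the following standard facts.

\begin{proposition}[{\cite[\S\S 5--6]{Sch12}, \cite[Theorem 2.7.7]{KL15}, \cite[Theorem 3.5.8]{KL16}}]\label{Facts}
\leavevmode
\begin{enumerate}
\item If $B$ is a perfectoid $V$-algebra, then $B[1/\varpi]$ is a perfectoid $K$-algebra, and $B\to B[1/\varpi]^\circ$ is an almost isomorphism. If $\Spa(Q,Q^+)$ is affinoid perfectoid, then $Q^+$ is a perfectoid $V$-algebra, and $Q^\circ$ consists of the elements of absolute value at most $1$ at all rank one points.
\item Rational subsets of an affinoid perfectoid space are affinoid perfectoid. The augmented \v{C}ech complex of $\cO^\circ$ for a finite rational covering is almost exact.
\item Vector bundles on an affinoid perfectoid space $\Spa(Q,Q^+)$ are equivalent to finite projective $Q$-modules, and they have no higher cohomology.
\item Vector bundles on perfectoid spaces satisfy $v$-descent.
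\end{enumerate}
\end{proposition}

\begin{lemma}\label{Approx}
Let $C$ be a complex of complete flat $V$-modules, and let $0<e<N$.
If $\varpi^e$ kills $H^q(C/\varpi^N)$, then it kills $H^q(C)$.
\end{lemma}

\begin{proof}
Let $z_0\in C^q$ be a cocycle.
Inductively write $\varpi^ez_k=dy_k+\varpi^Nz_{k+1}$. Each $z_{k+1}$ is again a cocycle, by flatness.
Then $\varpi^ez_0=d\bigl(\sum_{k\ge0}\varpi^{k(N-e)}y_k\bigr)$.
\end{proof}

\subsection{Graded perfectoid algebras}

We need the graded perfectoid rings of \cite{IY25} only in the $V$-flat case.

\begin{definition}[{cf.\ \cite[Definition 4.1 and Proposition 4.4]{IY25}}]
A \emph{graded perfectoid $V$-algebra} is a flat $V$-algebra $S=\bigoplus_{d\in\bZ[1/p]_{\ge0}}S_d$, with $V$ in degree $0$, such that every $S_d$ is complete and the Frobenius map $S/\varpi^{1/p}\to S/\varpi$ is bijective.
\end{definition}

For example, $Q[t^{1/p^\infty}]$ with $\deg t=1$ is graded perfectoid for any perfectoid $V$-algebra $Q$.

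\begin{lemma}[{cf.\ \cite[Lemma 4.8]{IY25}}]\label{GradedBasic}
Let $S$ be a graded perfectoid $V$-algebra and let $y\in S$ be homogeneous.
\begin{enumerate}
\item The Frobenius map $S[1/y]_d/\varpi^{1/p}\to S[1/y]_{pd}/\varpi$ is bijective for all $d\in\bZ[1/p]$. In particular, the completion of $S[1/y]_0$ is a perfectoid $V$-algebra.
\item There is an element $x\equiv y \bmod \varpi$, homogeneous of the same degree, with a compatible system of homogeneous $p$-power roots.
\end{enumerate}
\end{lemma}

\begin{proof}
Bijectivity of Frobenius is preserved by localization, and Frobenius multiplies degrees by $p$. This gives (1).
For (2), choose homogeneous $y_k$ with $y_0=y$ and $y_{k+1}^p\equiv y_k \bmod\varpi$, and put $x^{1/p^k}:=\lim_l y_{k+l}^{p^l}$.
\end{proof}

Put $P:=V[x_0^{1/p^\infty},\dots,x_n^{1/p^\infty}]$, with $\deg x_i=1$.

\begin{proposition}[{\cite[Theorem 10.11]{BS22}, \cite[Theorem A]{IY26}}]\label{GradedPerfd}
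Let $T$ be a $\bZ[1/p]_{\ge0}$-graded $P$-algebra that is integral over $P$.
Then there is an initial graded homomorphism $T\to S$ to a graded perfectoid $V$-algebra.
\end{proposition}

\begin{proof}
In characteristic $p$, take the perfection of $T$, divide by its $\varpi$-power torsion, and complete gradedwise.

Suppose that $K$ has characteristic $0$.
The theorem of Bhatt--Scholze says that the perfectoidization of an integral algebra over a perfectoid ring is concentrated in degree $0$.
It applies to the $\widehat P$-algebra $T\otimes_P\widehat P$.
This ring has the same completion, and hence the same perfectoidization, as the gradedwise completion $T'$ of $T$.
The theorem of Ishizuka--Yoshikawa says the following: a $\bZ[1/p]$-graded ring with $p$-complete components, which receives a map from a perfectoid ring and whose perfectoidization is concentrated in degree $0$, has an initial $\bZ[1/p]$-graded perfectoid algebra.
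Apply this to $T'$, and let $S$ be the quotient of the resulting ring by its $p$-power torsion.
The completion of $S$ is still perfectoid \cite[\S 2.1.3]{CS24}, and $S$ is initial among the flat graded perfectoid $T$-algebras.
Since $S_{\ge0}$ is also such an algebra, we have $S=S_{\ge0}$.
\end{proof}

\section{Projective perfectoid spaces}\label{SecProj}

\subsection{Definition and examples}

\begin{definition}\label{DefProjective}
Let $S$ be a graded perfectoid $V$-algebra.
Its \emph{cone} $\mathcal C$ is the generic fiber of $\Spf\widehat S$, which is an affinoid perfectoid space.
A \emph{system of coordinates} consists of elements $x_0,\dots,x_n\in S_1$, with chosen compatible homogeneous $p$-power roots, such that
\begin{equation}\label{Cone}
 |f(z)|\le\rho(z)^d,\qquad\text{where }\rho(z):=\max_i|x_i(z)|,
\end{equation}
for all $d>0$, all $f\in S_d$ and all rank one points $z\in\mathcal C$.

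For $J\ne\emptyset$, let $B_J$ be the completion of $S[1/x_J]_0$.
The $\Spf B_i$ glue along the $\Spf B_{ij}$ to a formal scheme $\fX$.
Its generic fiber $X$ is a perfectoid space by Lemma \ref{GradedBasic}.
A perfectoid space is \emph{projective} if it is isomorphic to such an $X$.
\end{definition}

We do not require $S_0=V$, so families over an affinoid perfectoid base are included.

\begin{proposition}\label{IntegralCriterion}
Let $S'$ be a flat $\bZ[1/p]_{\ge0}$-graded $V$-algebra for which the Frobenius map $S'/\varpi^{1/p}\to S'/\varpi$ is bijective.
Suppose that $S'$ is integral over $V[y_0,\dots,y_n]$ for some $y_i\in S'_1$.
Then the generic fiber of the completion of $\Proj S'$ is a projective perfectoid space.
\end{proposition}

\begin{proof}
The gradedwise completion $S$ of $S'$ is graded perfectoid.
An element $f\in S'_d$ satisfies an equation $f^r+a_1f^{r-1}+\dots+a_r=0$ in which $a_k\in V[y_0,\dots,y_n]$ is homogeneous of degree $kd$.
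Hence $|f(z)|\le\max_i|y_i(z)|^d$ at every rank one point $z$ of the cone.
By continuity the same holds for $f\in S_d$.

By Lemma \ref{GradedBasic}, there are $x_i=y_i+\varpi u_i$, with $u_i\in S_1$, that have compatible roots.
Since $|u_i(z)|\le\max_j|y_j(z)|$, we have $\max_i|x_i(z)|=\max_i|y_i(z)|$. So the $x_i$ form a system of coordinates.
The congruences $x_i\equiv y_i\bmod\varpi$ identify $\fX$ with the completion of $\Proj S'$.
\end{proof}

\begin{example}\label{Examples}
Proposition \ref{IntegralCriterion} applies in the following cases.
\begin{enumerate}
\item Let $\Pi\subset\mathbb R^r$ be a lattice polytope, and let $\sigma$ be the cone over $\Pi\times\{1\}$. The monoid algebra $S'=V[\sigma\cap\bZ[1/p]^{r+1}]$ is integral over the subalgebra generated by the vertices of $\Pi$. We obtain the projective perfectoid toric varieties, among them $\bP^{n,\perf}$.
\item Let $K$ have characteristic $p$, and let $Y\subseteq\bP^n_K$ be a closed subscheme. Taking for $S'$ the perfection of the homogeneous coordinate ring of the closure of $Y$ in $\bP^n_V$, we obtain $Y^{\perf}$.
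\item Let $\mathcal A$ be an abelian scheme over $V$ with a symmetric, rigidified, very ample line bundle $M$. Since $[p]^*M\cong M^{p^2}$, the scheme $\mathcal A_\infty=\varprojlim_{[p]}\mathcal A$ carries line bundles $M^d$ for $d\in\bZ[1/p]$. Put $S'=\bigoplus_{d\ge0}H^0(\mathcal A_\infty,M^d)$. It is integral over the section ring of $(\mathcal A,M)$. Its formation commutes with base change, because ample line bundles on abelian varieties have no higher cohomology. Modulo $\varpi$, the map $[p]$ factors through the relative Frobenius, so $\mathcal A_\infty$ is relatively perfect modulo $\varpi$ (cf.\ \cite{BGH22}). Hence the $p$-th power map $M^d/\varpi^{1/p}\to M^{pd}/\varpi$ is an isomorphism of sheaves, and $S'$ satisfies the hypotheses. We obtain the perfectoid cover $\varprojlim_{[p]}\mathcal A_K$.
\end{enumerate}
\end{example}

For a $V$-scheme $Z$, let $Z^\diamond$ be the functor sending a perfectoid space $U$ over $K$ to the set of $V$-morphisms of locally ringed spaces $(U,\cO_U^+)\to Z$.
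The construction commutes with fiber products. For proper $Z$ it gives the functor of points of the analytification of $Z_K$.
Write $\bP^n_\infty:=\Proj P$.

\begin{proposition}\label{IntegralCovers}
If $Z\to\bP^n_\infty$ is an integral morphism of schemes, then $Z^\diamond$ is represented by a projective perfectoid space.
\end{proposition}

\begin{proof}
Put $T:=\bigoplus_{d\in\bZ[1/p]_{\ge0}}H^0(Z,\cO(d))$.
This is the ring of functions on the relative spectrum of $\bigoplus_{d\ge0}\cO_Z(d)$.
That scheme is integral over the blow-up of $\mathbb A^{n+1}_V$ along the zero section, so it is quasi-compact, separated and universally closed over $\mathbb A^{n+1}_V$.
Therefore $T$ is integral over $V[x_0,\dots,x_n]$.
Let $T\to S$ be as in Proposition \ref{GradedPerfd}.

We check \eqref{Cone}.
Represent a rank one point of the cone by a map $z\colon\widehat S\to\cO_C$, where $C$ is a complete algebraically closed extension of $K$.
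Choose $\lambda\in C^\times$ with $\rho(z)\le|\lambda|\le1$, and compatible roots of $\lambda$.
By integrality, $|z(f)|\le\rho(z)^d$ for $f\in T_d$.
Thus $f\mapsto z(f)\lambda^{-d}t^d$ defines a graded map $T\to\cO_C[t^{1/p^\infty}]$, and this extends to a graded map $\psi\colon S\to\cO_C[t^{1/p^\infty}]$.
The composite of $\psi$ with $t^d\mapsto\lambda^dt^d$ agrees with the graded map $f\mapsto z(f)t^d$ on $T$, and hence on $S$.
So $|z(f)|\le|\lambda|^d$ for all $f\in S_d$.
Letting $|\lambda|$ tend to $\rho(z)$ gives \eqref{Cone}.

Let $Z_i\subseteq Z$ be the affine open subset where $x_i\neq0$, so that $\cO(Z_i)=T[1/x_i]_0$.
Let $\Spa(Q,Q^+)$ be affinoid perfectoid.
A $V$-algebra map $\cO(Z_i)\to Q^+$ is the same as a graded map $T\to Q^+[t^{1/p^\infty}]$ sending every $x_i^d$ to $t^d$.
Maps $B_i\to Q^+$ have the same description with $S$ in place of $T$.
By the universal property of $S$, the generic fiber of $\Spf B_i$ represents $Z_i^\diamond$.
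These identifications agree on overlaps.
\end{proof}

\subsection{Cohomology of positive twists}

\begin{notation}\label{Setting}
Until the end of Section \ref{SubGAGA}, we fix $S$, $x_0,\dots,x_n$, $B_J$, $\fX$ and $X$ as in Definition \ref{DefProjective}.
Put $R_J:=B_J[1/\varpi]$, and let $X_J\subseteq X$ be the generic fiber of $\Spf B_J$.
Let $\cO(m)$ be the line bundle on $\fX$ whose module of sections over $\Spf B_J$ is the completion of $S[1/x_J]_m$, and let $L$ be the generic fiber of $\cO(1)$.
We write $(m)$ for the twist by $\cO(m)$ or by $L^m$.

Let $\fX_N$ be the reduction of $\fX$ modulo $\varpi^N$.
It is a quasi-compact separated scheme, covered by the affine open subsets $U_i=\{x_i\ne0\}=\Spec B_i/\varpi^N$. Put $U_J:=\bigcap_{j\in J}U_j$.
\end{notation}

\begin{theorem}\label{Vanishing}
For every integer $m>0$, the augmented \v{C}ech complex
\[
 C_m:=\Bigl(S_m\to\prod_i\widehat{S[1/x_i]_m}\to\prod_{i<j}\widehat{S[1/x_ix_j]_m}\to\cdots\Bigr)
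\]
is almost exact. In particular, for $m>0$ and $q>0$:
\begin{enumerate}
\item $H^q(\fX_N,\cO(m))$ is almost zero for all $N$;
\item $H^q(X,L^m)=0$, and $H^0(X,L^m)=S_m[1/\varpi]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cover the cone $\mathcal C$ by the rational subsets
\[
 D:=\{|x_k|\le|\varpi|\text{ for all }k\},\qquad
 W_i:=\{|\varpi|\le|x_i|,\ |x_k|\le|x_i|\text{ for all }k\}.
\]
Put $W_J:=\bigcap_{j\in J}W_j$, with $W_\emptyset=\mathcal C$.
For every $J$, including $J=\emptyset$, define graded subrings of $S[1/\varpi x_J]$ by
\[
 T_J:=\bigoplus_{d}\varpi^{\max(0,-d)}S[1/x_J]_d,\qquad
 T'_J:=\bigoplus_{d}\varpi^{-d}S[1/x_J]_d .
\]
The exponent of $\varpi$ in degree $pd$ is $p$ times the exponent in degree $d$.
So the completions of these rings are perfectoid $V$-algebras, by Lemma \ref{GradedBasic}.

Let $(W,T)$ be one of the pairs $(W_J,T_J)$ and $(D\cap W_J,T'_J)$. We claim that
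\begin{equation}\label{Identify}
 \cO(W)=\widehat T[1/\varpi].
\end{equation}
The elements $x_k/x_j$ and $\varpi/x_j$, for $j\in J$, lie in $T_J$ and in $T'_J$. The elements $x_k/\varpi$ lie in $T'_J$.
Thus $S\to T$ extends to a continuous map $\cO(W)\to\widehat T[1/\varpi]$.

Conversely, $x_J$ is invertible on $W$, so there is a map $T\to\cO(W)$.
At a rank one point $z\in W_J$ we have $|x_j(z)|=\rho(z)$ for all $j\in J$.
Hence \eqref{Cone} gives $|g(z)|\le\rho(z)^d$ for $g\in S[1/x_J]_d$.
If $J\neq\emptyset$, then $|\varpi|\le\rho\le1$ on $W_J$, and $\rho=|\varpi|$ on $D\cap W_J$.
If $J=\emptyset$, then only degrees $d\ge0$ occur, and we have $\rho\le1$ on $\mathcal C$ and $\rho\le|\varpi|$ on $D$.
In all cases $T$ maps into $\cO(W)^\circ$, and we obtain a continuous map $\widehat T[1/\varpi]\to\cO(W)$.
The two maps are inverse to each other on the dense images of $S[1/\varpi x_J]$. This proves \eqref{Identify}.

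By Proposition \ref{Facts}(1) and (2), applied to the covering $\{D,W_0,\dots,W_n\}$, the total complex of
\[
\begin{array}{ccccccc}
 \widehat{T_\emptyset}&\to&\prod_i\widehat{T_i}&\to&\prod_{i<j}\widehat{T_{ij}}&\to&\cdots\\
 \downarrow&&\downarrow&&\downarrow\\
 \widehat{T'_\emptyset}&\to&\prod_i\widehat{T'_i}&\to&\prod_{i<j}\widehat{T'_{ij}}&\to&\cdots
\end{array}
\]
is almost exact.
All the maps are completions of graded maps, so the part of degree $m$ is a direct summand of this diagram.
Since $m>0$, that part is the inclusion $C_m\subseteq\varpi^{-m}C_m$.
It follows that multiplication by $\varpi^m$ is an almost isomorphism on the cohomology of $C_m$.
The same is then true of $\varpi$, and of every $\varpi^N$.
Thus $C_m/\varpi^N$ is almost exact, and so is $C_m$ by Lemma \ref{Approx}.
Assertions (1) and (2) follow, because the covers $\{U_i\}$ and $\{X_i\}$ compute the cohomology in question.
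\end{proof}

\section{Serre's theorems for vector bundles}\label{SecSerre}

\subsection{Lattices}

Let $E$ be a vector bundle on $X$.
Then $E_J:=E(X_J)$ is a finite projective $R_J$-module, which we give its natural Banach topology.
A \emph{lattice} in $E_J$ is an open bounded $B_J$-submodule.
Lattices are complete and flat over $V$, and any two of them are commensurable, that is, each contains a $\varpi$-power multiple of the other.

\begin{construction}\label{Restrict}
Let $j\in J\subseteq J'$ and put $f:=\prod_{i\in J'}x_i/x_j$, so that $B_{J'}$ is the completion of $B_J[1/f]$.
For a lattice $\Lambda\subseteq E_J$, let $\Lambda|_{J'}$ be the completion of $\Lambda[1/f]$.
It is flat over $V$.
By commensurability, $\Lambda|_{J'}[1/\varpi]$ is independent of $\Lambda$ and is an additive functor of $E_J$.
The natural map $\Lambda|_{J'}[1/\varpi]\to E_J\otimes_{R_J}R_{J'}$ is bijective when $E_J$ is free, and hence always.
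So $\Lambda|_{J'}$ is a lattice in $E_{J'}$.
For lattices $\Lambda\subseteq\Lambda'$, the quotient $\Lambda'/\Lambda$ is killed by a power of $\varpi$, and therefore
\begin{equation}\label{Localize}
 \Lambda'|_{J'}/\Lambda|_{J'}=(\Lambda'/\Lambda)[1/f].
\end{equation}
\end{construction}

The next lemma adapts the usual construction of formal models of coherent sheaves (cf.\ \cite[\S 2]{Lut90}).

\begin{lemma}\label{Lattice}
There are lattices $\Lambda_i\subseteq E_i$ with $\Lambda_i|_{ij}=\Lambda_j|_{ij}$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda_0,\dots,\Lambda_{k-1}$ have been chosen compatibly.
Take a lattice $\Lambda'\subseteq E_k$ with $\Lambda'|_{ik}\supseteq\Lambda_i|_{ik}$ for all $i<k$, and put
\[
 \Lambda_k:=\ker\Bigl(\Lambda'\to\bigoplus_{i<k}\Lambda'|_{ik}/\Lambda_i|_{ik}\Bigr).
\]
The target is killed by a power of $\varpi$, so $\Lambda_k$ is a lattice.
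Let $j<k$. By \eqref{Localize},
\[
 \Lambda_k|_{jk}=\ker\Bigl(\Lambda'|_{jk}\to\bigoplus_{i<k}\Lambda'|_{ijk}/\Lambda_i|_{ijk}\Bigr).
\]
The summand $i=j$ shows that this kernel is contained in $\Lambda_j|_{jk}$.
The reverse inclusion holds because $\Lambda_j|_{ijk}=\Lambda_i|_{ijk}$ for all $i<k$.
\end{proof}

\subsection{Uniform vanishing on the reductions}

\begin{definition}
Let $c\ge0$ be an integer.
A quasi-coherent sheaf $\cF$ on $\fX_N$ is \emph{$c$-projective} if, for every $i$, multiplication by $\varpi^c$ on $\cF|_{U_i}$ factors through a finite free $\cO_{U_i}$-module.
\end{definition}

\begin{lemma}\label{Extend}
Let $\cF$ be $c$-projective, and let $\cG$ be any quasi-coherent sheaf on $\fX_N$.
For each $i$, consider the restriction map
\[
 \colim_k\Hom(\cF,\cG(k))\to\Hom(\cF|_{U_i},\cG|_{U_i}),
\]
where the transition maps are multiplication by $x_i$.
Its kernel is killed by $\varpi^c$, and its cokernel by $\varpi^{2c}$.
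\end{lemma}

\begin{proof}
For modules $F$ and $G$ over a ring, and an element $f$ of that ring, the map
\[
 \Hom(F,G)[1/f]\to\Hom(F,G[1/f])
\]
is natural in $F$, and it is bijective when $F$ is finite free.
If multiplication by $\varpi^c$ on $F$ factors through a finite free module, then $\varpi^c$ therefore kills its kernel and cokernel.
This applies to the sections of $\cF$ and $\cG$ over every $U_J$, with $f=x_i/x_j$ for some $j\in J$.

Now $\Hom(\cF,\cG(k))$ is the kernel of
\[
 \prod_j\Hom(\cF|_{U_j},\cG(k)|_{U_j})\to\prod_{j<l}\Hom(\cF|_{U_{jl}},\cG(k)|_{U_{jl}}).
\]
The group $\Hom(\cF|_{U_i},\cG|_{U_i})$ has the same description in terms of the cover $\{U_{ij}\}_j$ of $U_i$.
Passing to the colimit over $k$ and comparing the two kernels gives the assertion.
\end{proof}

\begin{proposition}\label{Uniform}
Let $\cF$ be a $c$-projective sheaf on $\fX_N$, and put $e:=2^n(4c+1)$.
Then $\varpi^e$ kills $H^q(\fX_N,\cF(m))$ for all $q>0$ and $m\gg0$.
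\end{proposition}

The bound on $m$ depends on $\cF$ and $N$, but $e$ depends only on $c$ and $n$.

\begin{proof}
Write $\varpi^c=b_ia_i$, with $a_i\colon\cF|_{U_i}\to\cO_{U_i}^r$ and $b_i\colon\cO_{U_i}^r\to\cF|_{U_i}$.
For $k\gg0$, the map $x_i^kb_i$ extends to $\beta_i\colon\cO^r\to\cF(k)$.
By Lemma \ref{Extend}, the map $\varpi^{2c}x_i^ka_i$ extends to $\alpha_i\colon\cF\to\cO(k)^r$.
The difference $\beta_i\alpha_i-\varpi^{3c}x_i^{2k}$ vanishes on $U_i$.
By the same lemma, it is killed by $\varpi^c$ times a power of $x_i$.
After increasing $k$, we thus have an integer $k\ge1$ such that, for all $i$,
\[
 \varpi^{4c}x_i^{2k}\colon\cF\to\cF(2k)\quad\text{factors through }\cO(k)^r.
\]
By Theorem \ref{Vanishing}(1), the element $\varpi$ kills $H^q(\fX_N,\cO(m-k))$ for $q>0$ and $m>k$. So the map
\begin{equation}\label{Killed}
 \varpi^{4c+1}x_i^{2k}\colon H^q(\cF(m-2k))\to H^q(\cF(m))
\end{equation}
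is zero for $q>0$ and $m>k$.

Let $0\to\cK_{n+1}\to\dots\to\cK_1\to\cO\to0$ be the Koszul complex of $x_0^{2k},\dots,x_n^{2k}$.
Here $\cK_j$ is a finite sum of copies of $\cO(-2kj)$.
The complex is contractible on each $U_i$, so it remains exact after tensoring with $\cF(m)$.
With $\mathcal Z:=\ker(\cK_1\to\cO)$, we get an exact sequence
\[
 H^q(\cK_1\otimes\cF(m))\to H^q(\cF(m))\to H^{q+1}(\mathcal Z\otimes\cF(m)).
\]
The last group has a finite filtration whose graded pieces are subquotients of the groups $H^{q+j-1}(\cK_j\otimes\cF(m))$, one for each $j\ge2$.

We show by descending induction on $q$, for $1\le q\le n$, that $H^q(\cF(m))$ is killed by $\varpi^{e_q}$ for $m\gg0$, where $e_q:=2^{n-q}(4c+1)$.
Cohomology vanishes in degrees greater than $n$.
By \eqref{Killed}, the image of the first map in the sequence is killed by $\varpi^{4c+1}$.
By induction, the last group is killed by $\varpi^{e_{q+1}+\dots+e_n}$ for $m\gg0$.
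Since $(4c+1)+e_{q+1}+\dots+e_n=e_q\le e$, the proof is complete.
\end{proof}

\subsection{Vanishing and global generation}

\begin{theorem}\label{Serre}
Let $E$ be a vector bundle on $X$.
For $m\gg0$, we have $H^q(X,E(m))=0$ for all $q>0$, and $E(m)$ is generated by finitely many global sections.
\end{theorem}

\begin{proof}
Choose lattices $\Lambda_i$ as in Lemma \ref{Lattice}.
By \eqref{Localize}, the modules $\Lambda_i/\varpi^N$ glue to a quasi-coherent sheaf $\cF_N$ on $\fX_N$.
Choose $R_i$-linear maps $a_i\colon E_i\to R_i^r$ and $b_i\colon R_i^r\to E_i$ with $b_ia_i=1$.
There is an integer $c'\geq 0$ such that $\varpi^{c'}a_i(\Lambda_i)\subseteq B_i^r$ and $\varpi^{c'}b_i(B_i^r)\subseteq\Lambda_i$ for all $i$.
Hence $\cF_N$ is $2c'$-projective for every $N$.
Let $e$ be the constant of Proposition \ref{Uniform} for $c=2c'$.

Let $C(m)$ be the \v{C}ech complex formed by the lattices $(\Lambda_j|_J)x_j^m\subseteq E(m)(X_J)$, where $j\in J$.
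Its terms are complete and flat.
The complex $C(m)[1/\varpi]$ computes $H^*(X,E(m))$, and $C(m)/\varpi^N$ computes $H^*(\fX_N,\cF_N(m))$.
Apply Proposition \ref{Uniform} with $N=e+1$, and then Lemma \ref{Approx}.
We obtain $m_0$ such that
\begin{equation}\label{Bounded}
 \varpi^eH^q(C(m))=0\qquad(q>0,\ m\ge m_0).
\end{equation}
Inverting $\varpi$ proves the vanishing.

Next let $v\in\Lambda_i$ and $N>e$.
For $m\gg0$, the class of $vx_i^m$ modulo $\varpi^N$ extends to a global section of $\cF_N(m)$, since $\cF_N$ is quasi-coherent.
By \eqref{Bounded} with $q=1$, the product of this section with $\varpi^e$ lifts to $H^0(C(m))$.
So there is $\sigma\in H^0(X,E(m))$ with $\sigma/x_i^m-v\in\varpi^{N-e}\Lambda_i$.
Therefore the increasing union $\bigcup_m x_i^{-m}H^0(X,E(m))$ has dense image in $E_i$.

By this density we can approximate $b_i$ by a map $b_i'\colon R_i^r\to E_i$ that sends the basis vectors into the image of $x_i^{-m}H^0(X,E(m))$ for some $m$, and satisfies $(b'_i-b_i)a_i(\Lambda_i)\subseteq\varpi\Lambda_i$.
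Then $b'_ia_i$ is invertible, so $b'_i$ is surjective.
Thus, for all large $m$, finitely many global sections generate $E(m)$ on each $X_i$.
\end{proof}

\section{Algebraization of vector bundles}\label{SecGAGA}

\subsection{The comparison theorem}\label{SubGAGA}

\begin{construction}
Put $A:=\bigoplus_{m\ge0}H^0(X,L^m)$ and $X^{\alg}:=\Proj A$.
By Theorem \ref{Vanishing}, we have $A_m=S_m[1/\varpi]$ for $m>0$.

The Koszul complex of $x_0,\dots,x_n$ on $X$ is exact.
After twisting by $L^m$ with $m>n+1$, its terms have no higher cohomology.
Hence $A_m=\sum_ix_iA_{m-1}$ for $m>n+1$, and the open subsets $D_+(x_i)$ cover $X^{\alg}$.
In particular, $X^{\alg}$ is quasi-compact and separated, and $\cO(1)$ is an ample line bundle on it.
The maps $A[1/x_i]_0\to R_i$ define a morphism of locally ringed spaces $\iota\colon X\to X^{\alg}$ with $\iota^*\cO(1)=L$.

For a vector bundle $E$ on $X$, let $E^{\alg}$ be the quasi-coherent sheaf on $X^{\alg}$ attached to the graded $A$-module $\bigoplus_{m\ge0}H^0(X,E(m))$.
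By Theorem \ref{Serre}, the functor $E\mapsto E^{\alg}$ preserves short exact sequences.
\end{construction}

\begin{lemma}\label{Essential}
The sheaf $E^{\alg}$ is a vector bundle, and the natural map $\iota^*E^{\alg}\to E$ is an isomorphism.
\end{lemma}

\begin{proof}
Both assertions are clear for finite sums of powers of $L$.
By Theorem \ref{Serre}, there is a surjection $\beta\colon F\to E$ from such a sum. Its kernel $G$ is a vector bundle.
For $m\gg0$ we have $H^1(X,E^\vee\otimes G(m))=0$.
Hence $x_i^m\colon E\to E(m)$ lifts to a map $\alpha_i\colon E\to F(m)$.
Then $x_i^{-m}\alpha_i$ defines compatible sections of
\[
 F^{\alg}(D_+(x_i))\to E^{\alg}(D_+(x_i))\quad\text{and}\quad F(X_i)\to E(X_i).
\]
So $E^{\alg}(D_+(x_i))$ is a direct summand of a finite free module.
Moreover, over $X_i$ the map $\iota^*E^{\alg}\to E$ is a retract of the isomorphism $\iota^*F^{\alg}\to F$.
\end{proof}

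\begin{lemma}\label{Twists}
The map $\iota^*\colon H^q(X^{\alg},\cO(m))\to H^q(X,L^m)$ is bijective for all $q$ and all $m\in\bZ$.
\end{lemma}

\begin{proof}
Let $C$ be the direct sum, over $m\in\bZ$, of the \v{C}ech complexes of $L^m$ for the cover $\{X_i\}$.
It is a bounded complex of graded $A$-modules.
For a complex $M$ of $A$-modules, let $\check C(M)$ be the total complex of $\prod_iM[1/x_i]\to\prod_{i<j}M[1/x_ix_j]\to\cdots$.

Each term of $C$ is a finite product of modules on which some $x_j$ acts invertibly.
So $C\to\check C(C)$ is a quasi-isomorphism.
By Theorem \ref{Vanishing}(2), the map $A\to C$ is a quasi-isomorphism in every degree $m>0$, and hence it becomes one after inverting any $x_j$.
So $\check C(A)\to\check C(C)$ is a quasi-isomorphism as well.
It follows that $A\to\check C(A)$ is a quasi-isomorphism in every degree $m>0$.
In other words, for $m>0$ the sheaf $\cO(m)$ on $X^{\alg}$ has global sections $A_m$ and no higher cohomology.
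This proves the lemma for $m>0$.

The Koszul complex of $x_0,\dots,x_n$ resolves $\cO(m)$ on the right by sums of the sheaves $\cO(m+1),\dots,\cO(m+n+1)$, and its pullback does the same for $L^m$.
The remaining cases follow by descending induction on $m$.
\end{proof}

\begin{theorem}\label{GAGA}
For every vector bundle $\cV$ on $X^{\alg}$ and every $q$, the map
\[
 H^q(X^{\alg},\cV)\to H^q(X,\iota^*\cV)
\]
is bijective.
The functor $\iota^*\colon\Vect(X^{\alg})\to\Vect(X)$ is an equivalence of exact tensor categories, with quasi-inverse $E\mapsto E^{\alg}$.
\end{theorem}

\begin{proof}
Both cohomology groups vanish for $q>n$. We argue by descending induction on $q$, as in \cite{Ser56}.
Since $\cO(1)$ is ample, there is an exact sequence of vector bundles
\[
 0\to\cV'\to\cO(-a)^r\to\cV\to0,
\]
and it stays exact under $\iota^*$.
By Lemma \ref{Twists} and the case $q+1$, the comparison map in degree $q$ is surjective for every $\cV$.
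In particular it is surjective for $\cV'$, and the five lemma then shows that it is bijective for $\cV$.

Taking $q=0$ and $\cV=\cV_1^\vee\otimes\cV_2$, we see that the tensor functor $\iota^*$ is fully faithful.
By Lemma \ref{Essential}, it is essentially surjective, with quasi-inverse $E\mapsto E^{\alg}$.
Both functors preserve short exact sequences.
\end{proof}

\begin{corollary}\label{Functorial}
Let $f\colon X\to X'$ be a morphism of projective perfectoid spaces, each presented as in Definition \ref{DefProjective}.
There is a unique morphism of schemes $f^{\alg}\colon X^{\alg}\to X'^{\alg}$ with $f^{\alg}\circ\iota=\iota'\circ f$.
In particular, $X^{\alg}$ is independent of the presentation and is functorial in $X$.
\end{corollary}

\begin{proof}
Write $X'^{\alg}=\Proj A'=\bigcup_iD_+(x'_i)$.
Morphisms from a locally ringed space $W$ to this scheme correspond to isomorphism classes of pairs $(M,\psi)$.
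Here $M$ is a line bundle on $W$, and $\psi\colon A'\to\bigoplus_{m\ge0}H^0(W,M^m)$ is a graded ring map such that the $\psi(x'_i)$ generate $M$.
By Theorem \ref{GAGA}, pullback along $\iota$ is a bijection between such pairs on $X^{\alg}$ and on $X$.
Indeed, generating sections correspond because both $\iota^*$ and its quasi-inverse are exact.
So $\iota'\circ f$ factors uniquely through $\iota$.
\end{proof}

\subsection{\texorpdfstring{Algebraization of $v$-vector bundles}{Algebraization of v-vector bundles}}

For a $V$-scheme $Y$, the category of \emph{$v$-vector bundles} on $Y^\diamond$ is
\[
 \Vect(Y^\diamond):=\lim_{U\to Y^\diamond}\Vect(U),
\]
where $U$ runs over perfectoid spaces over $K$.
If $Y^\diamond$ is represented by a perfectoid space, this is the usual category of vector bundles on that space.

\begin{theorem}\label{VBundles}
Let $Y\to Y_0$ be an integral morphism to a proper $V$-scheme.
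There is a $v$-cover $X^0\to Y^\diamond$ such that all terms $X^k$ of its \v{C}ech nerve are projective perfectoid spaces.
For such a cover, the $(X^k)^{\alg}$ form a simplicial scheme, and
\[
 \Vect(Y^\diamond)\simeq\lim_{[k]\in\Delta}\Vect\bigl((X^k)^{\alg}\bigr).
\]
\end{theorem}

\begin{proof}
By Chow's lemma, there is a proper surjection $Y_1\to Y_0$ with $Y_1$ closed in some $\bP^n_V$. Put
\[
 Z:=Y\times_{Y_0}Y_1\times_{\bP^n_V}\bP^n_\infty,
\]
and let $Z^k$ be the $(k+1)$-fold fiber product of $Z$ over $Y$.
Since $Y_0$ is separated, the $(k+1)$-fold fiber product of $Y_1$ over $Y_0$ is closed in $(\bP^n_V)^{k+1}$.
So $Z^k\to(\bP^n_\infty)^{k+1}$ is integral.
The Segre map is given by monomials, and therefore it defines a closed immersion of $(\bP^n_\infty)^{k+1}$ into some $\bP^M_\infty$.
By Proposition \ref{IntegralCovers}, each $X^k:=(Z^k)^\diamond$ is a projective perfectoid space.
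These spaces form the \v{C}ech nerve of $X^0\to Y^\diamond$.

To see that this map is a $v$-cover, let $U\to Y^\diamond$ be given.
Working locally on $U$, we may assume that $U=\Spa(Q,Q^+)$ and that the map comes from a morphism $\Spec Q^+\to Y$.
The scheme $Z$ is closed in $Y\times_V\bP^n_\infty$.
Hence $U\times_{Y^\diamond}X^0$ is Zariski closed in the perfectoid projective space over $U$, and so it is a quasi-compact perfectoid space.
Every point $\Spa(C,C^+)\to U$ with $C$ algebraically closed lifts to it.
Indeed, one lifts along $Y_1\to Y_0$ by the valuative criterion, and then extracts $p$-power roots of the coordinates in $C^+$.
Thus $U\times_{Y^\diamond}X^0\to U$ is a $v$-cover.

Proposition \ref{Facts}(4) now gives $\Vect(Y^\diamond)\simeq\lim_{[k]}\Vect(X^k)$.
By Corollary \ref{Functorial}, the maps $\iota\colon X^k\to(X^k)^{\alg}$ form a morphism of simplicial locally ringed spaces.
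We conclude by Theorem \ref{GAGA}.
\end{proof}

\appendix

\section{Vector bundles on the perfectoid projective line}

Let $X=\bP^{1,\perf}$, with charts $R_0=K\langle T^{1/p^\infty}\rangle$ and $R_1=K\langle T^{-1/p^\infty}\rangle$.
Its line bundles are the $\cO(d)$ with $d\in\bZ[1/p]$ \cite{DH21}.
The following example shows that $X^{\alg}$ cannot be replaced by the uncompleted scheme $(\bP^1_\infty)_K$.
We believe that the failure of splitting on $X$ was first observed by Kedlaya, and we do not claim it as new.

\begin{example}\label{Nonsplit}
Put $g:=\sum_{k\ge1}\varpi^kT^{1/p^k}\in R_0$.
Let $E$ be glued from trivial bundles on the two charts by the matrix
\[
 \begin{pmatrix}T&g\\0&T^{-1}\end{pmatrix}.
\]
A global section of $E$ is a pair $(u,h)\in R_0^2$ with $Tu+gh\in R_1$ and $T^{-1}h\in R_1$.
All exponents in $Tu+gh$ are positive, so the first condition means that $Tu+gh=0$.

For $0\ne f\in R_0$, let $\ord f$ be the infimum of the exponents occurring in $f$.
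It equals $\lim_{r\to0}\log|f|_r/\log r$, where $|\cdot|_r$ is the Gauss norm of radius $r$, so it is additive on products.
Since $\ord g=0$, a nonzero section has $\ord h\ge1$.
The second condition then forces $h\in KT$. Thus $\dim H^0(X,E)=1$.

The determinant of $E$ is trivial, while $H^0(X,\cO(d)\oplus\cO(-d))$ has dimension $2$ or $\infty$.
Hence $E$ is not a sum of line bundles.
Every vector bundle on $(\bP^1_\infty)_K$ descends to a finite level, where it splits by Grothendieck's theorem.
So $E$ does not come from that scheme, although it does come from $X^{\alg}$.
\end{example}

Global generation gives the following substitute for the splitting theorem.

\begin{proposition}
Suppose that the residue field $\kappa$ of $K$ is infinite.
Then every vector bundle on $X$ is a successive extension of line bundles $\cO(d)$.
\end{proposition}

\begin{proof}
By induction on the rank, it suffices to find a line subbundle in a bundle $E$ of rank $r\ge2$.
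After a twist, Theorem \ref{Serre} gives a surjection $\cO^N\to E$.
It defines a morphism from $X$ to the Grassmannian $\mathrm{Gr}$ of rank $r$ quotients of $\cO^N$.
Composing with specialization gives a spectral map $X\to\mathrm{Gr}_\kappa$. Let $Z$ be the closure of its image.

The image is pro-constructible, so it contains the generic points of $Z$.
For $x\in X$, the completed residue field of $x$ is the completion of an extension of $K$ of transcendence degree at most one.
So the residue field of its valuation ring has transcendence degree at most one over $\kappa$.
Hence $\dim Z\le1<r$.

By a dimension count, a general vector $\bar v\in\kappa^N$ gives a section of the universal quotient bundle that vanishes nowhere on $Z$.
Any lift $v\in V^N$ of $\bar v$ gives a nowhere vanishing section of $E$.
\end{proof}

\end{document}
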